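# Pay-as-Bid with a Block Cap Is the Optimal Collusion-Proof Transaction Fee Mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transaction fee mechanism (TFM) that resists miner–user side contracts can pay the miner nothing if truthful bidding must be dominant. Chen, Simchi-Levi, Zhao and Zhou showed that Bayesian incentives permit positive revenue. We determine the optimal mechanism. For i.i.d. valuations with an increasing generalized failure rate (IGFR), any number of users and any block size $k$, the largest expected miner revenue is exactly $\max_{j\le k} j\,\mathbb E[v_{(j+1)}]$, where $v_{(j+1)}$ is the $(j+1)$-th highest valuation. This value is the same whether the TFM must resist the miner colluding with up to $c$ users, for any $c\ge2$, or only the coalition of all participants. In the latter case Bitcoin's pay-as-bid auction attains it, with the block capped at the maximizing $j$. In the former case the same auction with rebates attains it. The upper bound covers all randomized, prior-dependent and fee-burning mechanisms. Caps also maximize revenue at every level of total surplus, and among smooth priors this property characterizes IGFR. Without IGFR, the best cap loses a factor of $\Theta(\sqrt{\log k})$ in the worst case.

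## 1. Introduction

A blockchain block holds a limited number of transactions. Users bid for this space, and a transaction fee mechanism decides who is confirmed, what each user pays, and what the miner receives. Fees not passed to the miner are *burnt*. Unlike a classical auctioneer, the miner can make binding side agreements with users, so the mechanism must leave such coalitions nothing to gain.

Two requirements express this. A TFM is *$c$-side-contract-proof* ($c$-SCP) if the miner and at most $c$ users cannot raise their joint utility (Chung and Shi 2023). It is *globally SCP* if the miner and all users together cannot do so (Chung, Roughgarden and Shi 2024). The second notion is Roughgarden's (2021) off-chain-agreement (OCA) proofness, imposed on the bids that users actually submit.

### 1.1 Research Question: Which Collusion-Proof TFM Is Optimal?

With dominant strategies, even 1-SCP forces zero miner revenue (Chung and Shi 2023). Chen et al. (2022) escaped this barrier by moving to Bayesian incentives. Their 1-SCP mechanism uses a logit lottery and partial burning, and earns a constant fraction of the optimal revenue for bounded valuations. They left larger coalitions and unbounded valuations open. Behind these problems lies the question that Myerson (1981) answered for ordinary auctions.

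> *Among all collusion-proof TFMs with Bayesian users, which one pays the miner the most?*

Myerson's auction is not the answer. Its reserve price leaves space unsold, and a coalition can buy that space by overbidding and refunding the fee. Burning the reserve stops the collusion but costs revenue. One might expect the optimum to be a delicate mixture of lotteries and burning. We show that for a standard class of priors it uses neither.

### 1.2 Summary of Contributions

1. **The exact optimum.** For IGFR priors we find the optimal revenue under global SCP and under $c$-SCP for every $c\ge2$ (Theorem 2). When the best cap $j$ is unique, every optimal TFM confirms the $j$ highest valuations and burns nothing. The class includes all monotone hazard rate priors, as well as lognormal, gamma and Weibull priors.

2. **Optimality of Bitcoin's auction.** If the prior has a monotone hazard rate and there are $n\ge ek$ users, the unmodified pay-as-bid auction is exactly optimal under global SCP (Corollary 1). Its rules use no information about the prior.

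3. **The role of the prior.** Under IGFR, caps maximize revenue at each level of total surplus. Among smooth priors, this holds for all market sizes only under IGFR (Theorem 3). For general priors, the worst-case loss of the best cap is $\Theta(\sqrt{\log k})$ (Theorem 4).

4. **A comparison inequality.** The design problem optimizes over a function of all $n$ valuations. We solve it through an inequality between the order statistics of $n$ and of $n-1$ samples (Theorem 1).

| Work | Collusion notion | Priors | Revenue guarantee |
|---|---|---|---|
| Chen et al. (2022) | 1-SCP | bounded | constant fraction of the optimum |
| Gafni and Yaish (2022) | OCA-proof | regular | $(n-k)/n$ of Myerson's revenue |
| This paper | global SCP, or $c$-SCP for any $c\ge2$ | IGFR | exact optimum |

## 2. Related Work

### 2.1 Bayesian TFM Design

The closest result is due to Gafni and Yaish (2022). They characterize deterministic OCA-proof mechanisms and establish the incentive properties of pay-as-bid. They prove it optimal within a class of "well-reserved" mechanisms, and observe that restricting supply can do better. The idea of capping the block is therefore not ours; see also Lavi, Sattath and Zohar (2017). Our contribution is the proof that no collusion-proof mechanism beats the best cap.

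Shi, Chung and Wu (2023) show that, once fake bids are allowed, no useful finite-block TFM combines Bayesian user incentives, miner incentives and 2-SCP. Wu, Shi and Chung (2023) obtain revenue of the optimal order in a cryptographic model with enough honest users. Ganesh, Thomas and Weinberg (2024) study a different requirement, under which the miner must not profit from running a separate auction off chain.

### 2.2 Auction Theory

Our rebates follow the expected-externality idea of d'Aspremont and Gérard-Varet (1979). They make a user's utility independent of other bids, as in the perfect-insurance auctions of Maskin and Riley (1984). Che and Kim (2006) use related transfers against bidder collusion.

Our upper bound is in the spirit of transport arguments for multidimensional screening (Daskalakis, Deckelbaum and Tzamos 2017). One step verifies the condition in Artstein's (1983) criterion for selecting a point from a random set, although we do not need his theorem. For background on IGFR, see Lariviere (2006).

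## 3. Preliminaries

### 3.1 The Basic Model

There are $n\ge2$ users and the block size is $k\le n$. Valuations are i.i.d. on $T=[0,\bar v]$ or $T=[0,\infty)$. Their distribution function $F$ is continuous and strictly increasing on $T$, with $F(0)=0$ and finite mean. Write $\bar F=1-F$.

The prior is **IGFR** if $\ln\bar F(e^s)$ is concave in $s$. When there is a density $f$, this says that $sf(s)/\bar F(s)$ is nondecreasing.

A TFM maps bids $b\in T^n$ to confirmation probabilities $a(b)\in[0,1]^n$ with $\sum_i a_i(b)\le k$, expected payments $m_i(b)\in\mathbb R$, and a miner revenue $r(b)$. The rules are measurable and the transfers are integrable. A user with valuation $v_i$ has utility $u_i(b;v_i)=a_i(b)v_i-m_i(b)$. The amount burnt is $\beta(b)=\sum_i m_i(b)-r(b)$.

Under truthful bidding, the total utility of the miner and all users is
$$W(v)=a(v)\cdot v-\beta(v).$$
We write $\mathrm{Rev}=\mathbb E\,r(v)$ for the revenue and $\mathrm{Sur}=\mathbb E\,W(v)$ for the total surplus.

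### 3.2 Incentive and Collusion-Proof Conditions

**Definition 1 (Valid TFM).** A TFM is *valid* if it satisfies three conditions.

- *Bayesian incentive compatibility:* bidding $b_i=v_i$ maximizes $\mathbb E_{v_{-i}}u_i(b_i,v_{-i};v_i)$.
- *Interim individual rationality:* this maximum is nonnegative.
- *Budget feasibility:* $\beta(b)\ge0$ for every $b$.

**Definition 2 (Collusion-proofness).** For a set $C$ of users and profiles $v,b$ that agree outside $C$, consider the inequality
$$r(v)+\sum_{i\in C}u_i(v;v_i)\ \ge\ r(b)+\sum_{i\in C}u_i(b;v_i).\tag{1}$$
A TFM is *$c$-SCP* if (1) holds whenever $|C|\le c$, and *globally SCP* if it holds for $C=[n]$. We call it *stable* if (1) holds for $C=[n]$ whenever $b$ and $v$ differ in one coordinate.

**Lemma 1.** *A TFM that is globally SCP or 2-SCP is stable.*

Our upper bounds assume only validity and stability. They also cover non-truthful mechanisms whose equilibrium bids satisfy the collusion condition: composing such a mechanism with its equilibrium gives a TFM as above. Roughgarden's original definition lets the jointly optimal bids differ from the equilibrium bids, and that version is not covered.

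### 3.3 Order Statistics

Let $x_1\ge\dots\ge x_n$ be $n$ sorted valuations, with $x_{n+1}=0$. Let $y_1\ge\dots\ge y_{n-1}$ be $n-1$ sorted valuations, with $y_n=0$. Put $\mu_t=\mathbb Ex_t$ and $\nu_t=\mathbb Ey_t$, and define
$$R_j=j\mu_{j+1},\qquad S_j=\mu_1+\dots+\mu_j,\qquad R^*=\max_{0\le j\le k}R_j.$$
Deleting a uniformly random user gives $n\nu_t=(n-t)\mu_t+t\mu_{t+1}$. Hence
$$n\nu_t-(n-1)\mu_t=R_t-R_{t-1}.\tag{2}$$
The **cap curve** $\Phi:[0,S_k]\to\mathbb R$ is the piecewise linear function through the points $(S_j,R_j)$, $0\le j\le k$.

## 4. The Surplus Potential Method

This section develops the two tools behind the upper bound. All proofs are in the Appendix.

### 4.1 Total Surplus as a Potential

Stability makes the allocation the gradient of $W$. Budget feasibility then restricts how $W$ grows along rays.

**Lemma 2.** *Every valid and stable TFM has the following properties.*

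(a) *The probability $a_i$ is nondecreasing in $v_i$, and $W(v)-W(0,v_{-i})=\int_0^{v_i}a_i(s,v_{-i})\,ds$. Thus $W$ is nondecreasing and 1-Lipschitz in each coordinate.*

(b) *$W(v)$ is at most the sum of the $k$ largest coordinates of $v$.*

(c) *$W(\lambda v)\le\lambda W(v)$ for $0<\lambda\le1$.*

(d) *$\mathrm{Rev}\le\mathbb E\rho(v)$, where $\rho(v)=\sum_iW(0,v_{-i})-(n-1)W(v)$.*

For symmetric $W$, the last bound reads
$$\mathrm{Rev}\le n\,\mathbb EW(y)-(n-1)\,\mathbb EW(x).\tag{3}$$

### 4.2 Comparing Markets with $n$ and $n-1$ Users

The right side of (3) compares two markets that differ by one user. We apply the next theorem to the gap between $W$ and the surplus of a capped block.

**Theorem 1 (Comparison inequality).** *Let $F$ be IGFR and $1\le t\le n$. Let $D:T^n\to\mathbb R$ be Lipschitz, nondecreasing in each coordinate $i<t$, and nonincreasing in each coordinate $i>t$. Suppose that $D(\lambda v)\ge\lambda D(v)$ for $0<\lambda\le1$. Then*
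$$\mathbb ED(y)\ \ge\ \frac{\nu_t}{\mu_t}\,\mathbb ED(x).$$

The idea is to weight each market by its $t$-th valuation and use that valuation as the unit of money. Under IGFR, the weighted markets can be matched so that the larger one has a larger unit, relatively smaller valuations above rank $t$, and relatively larger valuations below it. Each of these changes lowers $D$ per unit.

## 5. The Proposed Mechanisms

### 5.1 Pay-as-Bid with a Cap

> **Mechanism 1 (cap $j$, with $1\le j\le\min\{k,n-1\}$).** The protocol admits at most $j$ transactions. The $j$ highest bids are confirmed, and each pays its bid to the miner.

The following facts are known (Roughgarden 2021; Gafni and Yaish 2022).

**Proposition 1.** *The bidding rule $\sigma(s)=\mathbb E[y_j\mid y_j<s]$, with $\sigma(0)=0$, is a Bayesian Nash equilibrium of Mechanism 1. At this equilibrium the mechanism is globally SCP and $(\mathrm{Sur},\mathrm{Rev})=(S_j,R_j)$. The miner gains nothing by deleting or injecting bids, and users gain nothing from fake bids.*

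Caps $0$ and $n$ mean confirming nobody and confirming everybody for free. A public lottery between adjacent caps, held before bidding, reaches every point of $\Phi$.

### 5.2 Rebates Against Coalitions of Every Size

Under Mechanism 1, a small coalition can still profit at the expense of outsiders. Rebates remove this possibility. Let $K$ be a finite set of feasible allocation vectors that is closed under permutations, and define
$$W_K(b)=\max_{a\in K}a\cdot b,\qquad w(s)=\mathbb E\big[W_K(s,v_{-i})-W_K(0,v_{-i})\big].$$

> **Mechanism 2 (menu $K$).** Choose $a\in K$ maximizing $a\cdot b$. Each confirmed user pays her bid to the miner. The miner pays every user $i$ the rebate $w(b_i)$.

**Proposition 2.** *Mechanism 2 is valid, ex-post individually rational for users, and $c$-SCP for every $c$. It burns nothing, and*
$$\mathrm{Rev}=n\,\mathbb EW_K(y)-(n-1)\,\mathbb EW_K(x).$$

Take $K$ to be the permutations of $(1,\dots,1,\gamma,0,\dots,0)$, with $t-1$ ones and $\gamma\in[0,1]$. By (2), these menus reach every point of $\Phi$. In particular, one of them earns $R^*$.

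Chen et al. allow negative payments, but only for confirmed users. To fit that format, replace $K$ by $(1-\varepsilon)K+\varepsilon(k/n)\mathbf 1$ and charge $m_i/a_i$ upon confirmation. The revenue is multiplied by exactly $1-\varepsilon$.

Mechanism 2 concerns a fixed set of users. Its rebates can attract fake identities, so it lacks the Sybil-proofness guarantee of Chen et al. The miner's realized revenue can also be negative. Mechanism 1 has neither drawback.

## 6. The Optimal Miner Revenue

**Theorem 2 (Main Theorem).** *Let $F$ be IGFR. Consider any valid and stable TFM, and in particular any valid TFM that is globally SCP or $c$-SCP for some $c\ge2$.*

(i) *Its revenue satisfies*
$$\mathrm{Rev}\le R^*=\max_{j\le k}\ j\,\mathbb E[x_{j+1}].$$

(ii) *If $\mathrm{Sur}\ge0$, then $\mathrm{Rev}\le\Phi(\mathrm{Sur})$.*

(iii) *If the maximizing $j$ is unique and $\mathrm{Rev}=R^*$, then almost surely the TFM confirms exactly the $j$ highest valuations and burns nothing.*

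*Bounds (i) and (ii) are attained by the mechanisms of Section 5.1 under global SCP, and by Mechanism 2 under $c$-SCP for all $c$ simultaneously.*

Thus, once a TFM resists the miner colluding with two users, resisting every larger coalition costs no further revenue.

For uniform valuations on $[0,1]$ we have $R_j=j(n-j)/(n+1)$, so $\min\{k,\lfloor n/2\rfloor\}$ is an optimal cap. When $n\ge2k$, the optimal revenue is $k(n-k)/(n+1)$. With the parameters in their main theorem, the mechanism of Chen et al. earns at most $k/(18e)\approx0.02k$ on this prior.

When demand is high, the cap need not be tuned.

**Corollary 1.** *Suppose that $F$ has a nondecreasing hazard rate and $n\ge ek$. Then $k$ is the unique optimal cap. Hence pay-as-bid with full blocks maximizes revenue among all valid, globally SCP mechanisms.*

## 7. Sharpness of the Assumptions

### 7.1 IGFR Is Necessary for the Cap Curve

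Theorem 2(ii) has a converse.

**Theorem 3.** *Let $F$ have a positive, continuously differentiable density on $[0,1]$, and suppose that $F$ is not IGFR. For every sufficiently large $n$ there are a block size $k$ and a valid TFM, $c$-SCP for all $c$, with $\mathrm{Rev}>\Phi(\mathrm{Sur})$.*

### 7.2 General Priors

Without IGFR, randomization can raise revenue by an unbounded factor, but this factor grows very slowly.

**Theorem 4.** *For every prior as in Section 3.1, every valid and stable TFM satisfies*
$$\mathrm{Rev}\le\Big(25+\sqrt{6(1+\ln k)}\Big)R^*.$$
*For $k=1$ it satisfies $\mathrm{Rev}\le R^*$. Conversely, for $n=k\to\infty$ there are priors and valid TFMs, $c$-SCP for all $c$, with*
$$\mathrm{Rev}\ge\Big(\tfrac1{12}-o(1)\Big)\sqrt{\ln k}\;R^*.$$

### 7.3 One Colluding User

The condition $c\ge2$ in Theorem 2 cannot be weakened.

**Proposition 3.** *For two uniform users and $k=1$, some valid, ex-post individually rational, 1-SCP mechanism earns more than $R^*=1/3$.*

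## 8. Discussion

In a classical auction, the seller raises revenue with a reserve price. When the seller can collude with the bidders and the prior is IGFR, the right instrument is a limit on quantity. The optimal design has a single parameter, the block size.

Our results concern one block, equal-sized transactions and independent valuations. They do not address reasons for burning that involve several blocks or simpler bidding. The exact optimum under 1-SCP alone remains open, as do the cases of correlated valuations and unequal transaction sizes.

## References

- Artstein, Z. (1983). Distributions of random sets and random selections. *Israel J. Math.* 46.
- Che, Y.-K., Kim, J. (2006). Robustly collusion-proof implementation. *Econometrica* 74.
- Chen, X., Simchi-Levi, D., Zhao, Z., Zhou, Y. (2022). Bayesian mechanism design for blockchain transaction fee allocation. arXiv:2209.13099.
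- Chung, H., Roughgarden, T., Shi, E. (2024). Collusion-resilience in transaction fee mechanism design. arXiv:2402.09321.
- Chung, H., Shi, E. (2023). Foundations of transaction fee mechanism design. *SODA*.
- Daskalakis, C., Deckelbaum, A., Tzamos, C. (2017). Strong duality for a multiple-good monopolist. *Econometrica* 85.
- d'Aspremont, C., Gérard-Varet, L.-A. (1979). Incentives and incomplete information. *J. Public Econ.* 11.
- Gafni, Y., Yaish, A. (2022). Discrete & Bayesian transaction fee mechanisms. arXiv:2210.07793.
- Ganesh, A., Thomas, C., Weinberg, S. M. (2024). Revisiting the primitives of transaction fee mechanism design. arXiv:2410.07566.
- Kaas, R., Buhrman, J. M. (1980). Mean, median and mode in binomial distributions. *Statistica Neerlandica* 34.
- Lariviere, M. A. (2006). A note on probability distributions with increasing generalized failure rates. *Oper. Res.* 54.
- Lavi, R., Sattath, O., Zohar, A. (2017). Redesigning Bitcoin's fee market. arXiv:1709.08881.
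- Maskin, E., Riley, J. (1984). Optimal auctions with risk averse buyers. *Econometrica* 52.
- Myerson, R. B. (1981). Optimal auction design. *Math. Oper. Res.* 6.
- Roughgarden, T. (2021). Transaction fee mechanism design. arXiv:2106.01340.
- Shi, E., Chung, H., Wu, K. (2023). What can cryptography do for decentralized mechanism design? *ITCS*.
- Wu, K., Shi, E., Chung, H. (2023). Maximizing miner revenue in transaction fee mechanism design. arXiv:2302.12895.

## Appendix: Omitted Proofs

We use the standard envelope fact (Myerson 1981).

**(E)** If $G:T\to\mathbb R$ and $\alpha:T\to[0,1]$ satisfy $G(s)\ge G(s')+\alpha(s')(s-s')$ for all $s,s'$, then $\alpha$ is nondecreasing and $G(s)=G(0)+\int_0^s\alpha$.

### A.1 Proof of Lemma 1

Global SCP implies stability by definition. Suppose that the TFM is 2-SCP, and fix $i$ and $v_{-i}$. For $C\ni i$ with $|C|\le2$, let $G_C(v_i)$ be the left side of (1). Deviations by user $i$ alone give
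$$G_C(s)\ge G_C(s')+a_i(s',v_{-i})(s-s').$$
By (E), these functions differ by constants. So for each $l\ne i$, the utility $u_l(v;v_l)=G_{\{i,l\}}(v_i)-G_{\{i\}}(v_i)$ does not depend on user $i$'s bid. Adding these utilities to both sides of (1) for $C=\{i\}$ proves stability. ∎

### A.2 Proof of Lemma 2

Stability says that
$$W(s,v_{-i})\ge W(s',v_{-i})+a_i(s',v_{-i})(s-s')\quad\text{for all }s,s'.\tag{4}$$
Part (a) follows from (E). Part (b) follows from $W(v)\le a(v)\cdot v$.

For (c), the Lipschitz function $W$ is differentiable almost everywhere by Rademacher's theorem. At interior points of differentiability, (4) gives $\nabla W=a$. By Fubini's theorem, for almost every $v$ the point $\lambda v$ is such a point for almost every $\lambda\in(0,1)$. For these $v$, the locally Lipschitz function $\lambda\mapsto W(\lambda v)/\lambda$ has derivative
$$\frac{a(\lambda v)\cdot\lambda v-W(\lambda v)}{\lambda^2}=\frac{\beta(\lambda v)}{\lambda^2}\ge0$$
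almost everywhere. This proves (c) for almost every $v$, and continuity extends it to all $v$.

For (d), apply (E) to the interim utility of user $i$. Her utility at valuation zero is nonnegative, so by (a) her utility at $v_i$ is at least $\mathbb E_{v_{-i}}[W(v)-W(0,v_{-i})]$. Subtracting the users' expected utilities from $\mathbb EW$ gives (d). ∎

### A.3 Proof of Theorem 1

The scaling condition gives $D(\mathbf 0)\ge0$. If $t=n$, then $D(y)\ge D(\mathbf 0)\ge0$ and $\nu_n=0$, so the claim holds. Assume $t<n$.

Let $P(q)=\bar F^{-1}(q)$ for $0<q<1$, and $P(q)=0$ for $q\ge1$. The inverse of a strictly decreasing concave function is concave, so $\ln P(e^s)$ is concave for $s<0$. Consequently, on $(0,1)$,
$$q\mapsto\frac{P(cq)}{P(q)}\ \text{ is nondecreasing if }0<c\le1,\text{ and nonincreasing if }c\ge1.\tag{5}$$

**Step 1: A common representation of the two markets.** Let $\Gamma_1<\dots<\Gamma_{n+1}$ be the partial sums of independent standard exponential variables. We may take
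$$x_i=P(\Gamma_i/\Gamma_{n+1}),\qquad y_i=P(\Gamma_i/\Gamma_n)\qquad(1\le i\le n).$$
Define
$$Z=\frac{\Gamma_t}{\Gamma_n},\qquad U=\frac{\Gamma_n}{\Gamma_{n+1}},\qquad A_i=\frac{\Gamma_i}{\Gamma_t}\ \ (i\le t),\qquad B_i=\frac{\Gamma_i-\Gamma_t}{\Gamma_n-\Gamma_t}\ \ (t<i\le n).$$
Independent gamma variables with a common scale have proportions that are independent of their sum. Hence $A$, $B$, $Z$ and $U$ are independent.

Put $Q=UZ$. Then $Z\sim\mathrm{Beta}(t,n-t)$ and $Q\sim\mathrm{Beta}(t,n-t+1)$. In particular, their densities satisfy
$$f_Q(q)\propto(1-q)f_Z(q).\tag{6}$$

Set $c_i(z)=A_i$ for $i\le t$, and $c_i(z)=1+(1/z-1)B_i$ for $i>t$. Then $\Gamma_i/\Gamma_t=c_i(Z)$, so
$$x_i=P\big(Qc_i(Z)\big),\qquad y_i=P\big(Zc_i(Z)\big).$$
For $q,z\in(0,1)$, define
$$\Psi(q,z)=\frac1{P(q)}\,\mathbb E_{A,B}\,D\big(P(qc_1(z)),\dots,P(qc_n(z))\big).$$
The variable $A_1$ either equals 1 or has a bounded density, and $P$ is continuous and integrable. Since $D$ is Lipschitz, dominated convergence shows that $\Psi$ is finite and continuous.

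Let $\mathbb P_x$ be the law of $(Q,Z)$ reweighted by $P(Q)/\mu_t$. Let $\mathbb P_y$ be the law of $Z$ reweighted by $P(Z)/\nu_t$. Both are probability measures, and
$$\frac{\mathbb ED(x)}{\mu_t}=\mathbb E_x\Psi(Q,Z),\qquad\frac{\mathbb ED(y)}{\nu_t}=\mathbb E_y\Psi(Z,Z).\tag{7}$$

**Step 2: $\Psi$ is nonincreasing in $z$ and nondecreasing in $q$.** Raising $z$ lowers $c_i(z)$ for $i>t$. This raises those arguments of $D$, and so lowers $\Psi$.

Now fix $z,A,B$ and let $q'<q$. Put $\xi_i=P(qc_i(z))$, $\xi_i'=P(q'c_i(z))$ and $\lambda=P(q)/P(q')\le1$. By (5),
$$\xi_i\ge\lambda\xi_i'\ \ (i<t),\qquad \xi_t=\lambda\xi_t',\qquad \xi_i\le\lambda\xi_i'\ \ (i>t).$$
Thus $D(\xi)\ge D(\lambda\xi')\ge\lambda D(\xi')$. Dividing by $P(q)$ and averaging gives $\Psi(q,z)\ge\Psi(q',z)$.

**Step 3: An inequality for intervals.** We claim that for $0\le\alpha<\omega\le1$,
$$\mathbb P_x\big([Q,Z]\subset(\alpha,\omega)\big)\le\mathbb P_y\big(Z\in(\alpha,\omega)\big).\tag{8}$$
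Fix $\alpha$. The left side minus the right side equals
$$G(\omega)=\int_\alpha^\omega f_Z(z)P(z)\left\{\frac1{\mu_t}\,\mathbb E_U\!\left[\frac{P(Uz)}{P(z)}\mathbf 1\{Uz>\alpha\}\right]-\frac1{\nu_t}\right\}dz.$$
By (5), the expression in braces is nondecreasing in $z$. So the integrand changes sign at most once, from negative to positive. Therefore $G(\omega)\le\max\{G(\alpha),G(1)\}$.

We have $G(\alpha)=0$ and $G(1)=\mathbb P_x(Q>\alpha)-\mathbb P_y(Z>\alpha)$. By (6), the density of $Q$ under $\mathbb P_x$ divided by that of $Z$ under $\mathbb P_y$ is proportional to $1-q$. This ratio is decreasing, so the first variable is stochastically smaller. Hence $G(1)\le0$, which proves (8).

**Step 4: Conclusion.** Fix a real number $s$. The set $\{q\in(0,1):\Psi(q,q)>s\}$ is open, so it is a countable disjoint union of open intervals. If $\Psi(Q,Z)>s$, then Step 2 gives $\Psi(q,q)\ge\Psi(Q,Z)>s$ for every $q\in[Q,Z]$. Hence $[Q,Z]$ lies in one of these intervals. Summing (8) over the intervals yields
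$$\mathbb P_x\big(\Psi(Q,Z)>s\big)\le\mathbb P_y\big(\Psi(Z,Z)>s\big).$$
This holds for every $s$, so $\mathbb E_x\Psi(Q,Z)\le\mathbb E_y\Psi(Z,Z)$. The theorem follows from (7). ∎

### A.4 Proofs of Propositions 1 and 2

**Proposition 1.** The rule $\sigma$ is continuous and strictly increasing. A user with valuation $s$ who bids $\sigma(s')$ obtains $\mathbb E[(s-y_j)\mathbf 1\{y_j<s'\}]$. This is largest at $s'=s$, where it equals $\mathbb E(s-y_j)^+$. A bid above the range of $\sigma$ yields at most $s-\mathbb Ey_j$, which is no better.

In equilibrium the $j$ highest valuations win. For each winner, the $j$-th highest competing valuation is $x_{j+1}$, so expected payments total $R_j$. Under any deviation, at most $j$ transactions are confirmed and no money is created. The equilibrium therefore maximizes total utility.

The miner's net revenue is the sum of the real bids she includes, so including the highest $j$ is optimal. A user's fake bids cannot lower her payment or help her real bid win. ∎

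**Proposition 2.** Payments are $m_i=a_ib_i-w(b_i)$ and $r=\sum_im_i$. A truthful user has utility $w(v_i)\ge0$ whatever the other bids are. This gives individual rationality and the revenue formula.

A user with valuation $s$ who bids $s'$ obtains, in expectation,
$$\mathbb E\big[a(s',v_{-i})\cdot(s,v_{-i})-W_K(0,v_{-i})\big]\le w(s),$$
with equality at $s'=s$. If the users in $C$ change the profile from $v$ to $b$, their joint utility with the miner is
$$a(b)\cdot v-\sum_{l\notin C}w(v_l).$$
This is largest at $b=v$. ∎

### A.5 Proofs of Theorem 2 and Corollary 1

**Theorem 2.** Relabel the users uniformly at random before running the TFM. This preserves validity, stability, revenue and surplus, so we may assume that $W$ is symmetric. For $0\le j\le k$, define
$$D_j(v)=v_1+\dots+v_j-W(v).$$
By Lemma 2(a) and (c), $D_j$ satisfies the hypotheses of Theorem 1 for each $t\in\{j,j+1\}\cap[n]$. By (2) and (3),
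$$R_j-\mathrm{Rev}\ge n\,\mathbb ED_j(y)-(n-1)\,\mathbb ED_j(x).\tag{9}$$

Let $\phi_t=(R_t-R_{t-1})/\mu_t$ be the slope of the $t$-th segment of $\Phi$. For any $D$ satisfying the hypotheses at $t$, Theorem 1 and (2) give
$$n\,\mathbb ED(y)-(n-1)\,\mathbb ED(x)\ge\phi_t\,\mathbb ED(x).\tag{10}$$
Taking $D=D_{t-1}$, we obtain
$$\mathrm{Rev}\le R_{t-1}+\phi_t(\mathrm{Sur}-S_{t-1})\qquad(1\le t\le k).$$

By Lemma 2(b), $\mathrm{Sur}\le S_k$. If $\mathrm{Sur}\ge0$, choose $t$ with $\mathrm{Sur}\in[S_{t-1},S_t]$ to get $\mathrm{Rev}\le\Phi(\mathrm{Sur})\le R^*$. If $\mathrm{Sur}<0$, individual rationality gives $\mathrm{Rev}\le\mathrm{Sur}<0$. This proves (i) and (ii).

For (iii), note that $j\ge1$ because $R_1>0$, and that $\phi_j>0$. We claim that $D_j(x)=0$ almost surely.

- If $j=k$, then $D_k(x)\ge0$ by Lemma 2(b), while (9) and (10) give $0\ge\phi_k\mathbb ED_k(x)$.
- If $j<k$, then $\phi_{j+1}<0$. Both $\max\{D_j,0\}$ and $\min\{D_j,0\}$ inherit the hypotheses of Theorem 1. Apply (10) to the first at $t=j$ and to the second at $t=j+1$. With (9), this gives
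$$0\ge\phi_j\,\mathbb E\max\{D_j(x),0\}+\phi_{j+1}\,\mathbb E\min\{D_j(x),0\}.$$
Both terms are nonnegative, so both vanish.

By symmetry, continuity and full support, $W(v)$ equals the sum of the $j$ largest coordinates for every $v$. At each interior profile without ties, (4) forces $a=\nabla W$. This is the indicator vector of the top $j$ users, and hence $\beta=0$.

The symmetrized $a_i(v)$ is an average of numbers in $[0,1]$, one of which is the original $a_i(v)$. Likewise, the symmetrized burn is an average of nonnegative numbers that include the original burn. So the same conclusions hold before symmetrization. Attainment was shown in Section 5. ∎

**Corollary 1.** A nondecreasing hazard rate implies IGFR. Put
$$d_i=i(\mu_i-\mu_{i+1})=i\binom ni\int\bar F^{\,i}F^{\,n-i}\,ds=\mathbb E\left[\frac{\bar F(x_i)}{f(x_i)}\right].$$
These numbers are positive and nondecreasing in $i$. For $t\le k$,
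$$R_t-R_{t-1}=\mu_t-d_t=\sum_{i=t}^n\frac{d_i}i-d_t\ge d_t\left(\ln\frac{n+1}t-1\right)>0.$$
Now apply Theorem 2. ∎

### A.6 Proof of Theorem 3

Let $g(s)=sf(s)/\bar F(s)$, and choose $s_0\in(0,1)$ with $g'(s_0)<0$. Put $q_0=\bar F(s_0)$ and $k=t=\lceil nq_0\rceil$. For large $n$ we have $2\le t<n$.

For $0<\delta\le1$, run Mechanism 2 with the permutations of
$$(\underbrace{1,\dots,1}_{t-1},0,\dots,0)\quad\text{and}\quad\Big(\underbrace{1,\dots,1}_{t-2},\tfrac23,\tfrac{1+\delta}3,0,\dots,0\Big).$$
Then $W_K(x)=x_1+\dots+x_{t-1}+H(x)/3$, where $H(x)=((1+\delta)x_t-x_{t-1})^+\le x_t$. Hence $\mathrm{Sur}\in[S_{t-1},S_t]$, and Proposition 2 and (2) give
$$\mathrm{Rev}-\Phi(\mathrm{Sur})=\frac{n\nu_t}3\left(\frac{\mathbb EH(y)}{\nu_t}-\frac{\mathbb EH(x)}{\mu_t}\right).\tag{11}$$

In either market, given that the $t$-th valuation is $s$, the conditional mean of $H$ is
$$\int_s^{(1+\delta)s}\left[1-\left(\frac{\bar F(p)}{\bar F(s)}\right)^{t-1}\right]dp.$$
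Divided by $\delta^2$, this tends to $(t-1)sg(s)/2$ as $\delta\to0$. The quotient is at most $(t-1)\max f/\bar F(s)$, which has finite expectation because $t\ge2$. So (11) is positive for small $\delta$ provided that
$$\frac{\mathbb E[y_tg(y_t)]}{\nu_t}>\frac{\mathbb E[x_tg(x_t)]}{\mu_t}.$$

Use $P$, $Z$ and $\mathbb P_y$ from A.3, whose definitions do not require IGFR, and put $h=g\circ P$. By (6), the last inequality reads
$$\mathbb E_yh(Z)>\frac{\mathbb E_y[h(Z)(1-Z)]}{\mathbb E_y[1-Z]}.$$
This is equivalent to $\mathrm{Cov}_y(h(Z),Z)>0$.

There are $\eta>0$ and an open interval $I\ni q_0$ on which $h'\ge\eta$. Also $0\le h(q)\le\max f/q$, $P\le1$ and $\nu_t\to s_0$. Both $\mathrm{Beta}(t,n-t)$ and $\mathrm{Beta}(t-1,n-t)$ put mass $e^{-\Omega(n)}$ outside $I$. It follows that
$$\mathbb E_yh(Z)=O(1),\qquad \mathbb E_y\big[(1+h(Z))\mathbf 1\{Z\notin I\}\big]=e^{-\Omega(n)}.$$
With an independent copy $Z'$, we obtain
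$$\mathrm{Cov}_y(h(Z),Z)=\tfrac12\mathbb E_y\big[(h(Z)-h(Z'))(Z-Z')\big]\ge\eta\,\mathrm{Var}_y(Z)-e^{-\Omega(n)}.$$
The density of $Z$ under $\mathbb P_y$ is at most $n/\nu_t=O(n)$, so its variance is $\Omega(n^{-2})$. The covariance is therefore positive for large $n$. ∎

### A.7 Proof of Theorem 4

**Upper bound.** Let $\Delta_i=W(v)-W(0,v_{-i})\ge0$ and $\tau_i=a_iv_i-\Delta_i$. By Lemma 2(a), $0\le\tau_i\le v_i$. Moreover,
$$\rho=W-\sum_i\Delta_i=\sum_i\tau_i-\beta.\tag{12}$$
If $i$ is the highest user, then $\rho\le W(0,v_{-i})\le L$, where $L=x_2+\dots+x_{k+1}$. For $k=1$, Lemma 2(d) now gives $\mathrm{Rev}\le R_1$.

In general, put $z_i=\max_{l\ne i}v_l$. The two bounds on $\rho$ give
$$\rho\le\min\{L,x_1\}+\sum_i\tau_i\mathbf 1\{v_i\le z_i\}.\tag{13}$$

Let $\kappa(s)=\min\{1,n\bar F(s)\}$. Then
$$\Pr(x_2>s)\ge\Pr\big(\mathrm{Bin}(n,\kappa(s)/n)=2\big)\ge\frac{\kappa(s)^2}{2e},$$
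so $\int_0^\infty\kappa^2\le6R^*$.

*The first term of (13).* It is at most $x_2+\min\{L-x_2,x_1\}$. Let $L^{(i)}$ be the sum of the valuations ranked $2,\dots,k$ in $v_{-i}$, with missing ranks counted as zero. This sum is independent of $v_i$, is at most $L$, and equals $L-x_2$ when user $i$ is highest. A union bound over $i$, together with the trivial bound $\Pr(L>s)$, gives
$$\Pr(x_1>s,\ L-x_2>s)\le\kappa(s)\Pr(L>s).$$
Also $\mathbb EL=\sum_{j=1}^kR_j/j\le(1+\ln k)R^*$. Integrating and applying the Cauchy–Schwarz inequality,
$$\mathbb E\min\{L,x_1\}\le R^*+\sqrt{6R^*\,\mathbb EL}\le\Big(1+\sqrt{6(1+\ln k)}\Big)R^*.$$

*The second term of (13).* We first show that for $p\le z$,
$$np\bar F(p)\le6R^*\Big(1+\frac{n\bar F(p)}k\Big)+2\int_0^z\kappa.\tag{14}$$
Put $N=n\bar F(p)$. If $N<2$, then $pN\le2p\kappa(p)\le2\int_0^z\kappa$.

If $N\ge2$, take $j=\min\{k,\lfloor N\rfloor-1\}\ge\min\{k,N\}/3$. A binomial variable with mean $N$ is at least $\lfloor N\rfloor$ with probability at least $1/2$ (Kaas and Buhrman 1980). Thus $R_j\ge jp/2$, so $p\min\{k,N\}\le6R^*$. This proves (14).

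Fix $v_{-i}$. Outside a countable set, the monotone function $a_i(\cdot,v_{-i})$ is the distribution function of a measure $\zeta$ of mass at most one, and $\tau_i=\int_{[0,v_i]}p\,d\zeta(p)$. Since $\mathbb E[a_i\mid v_{-i}]=\int\bar F\,d\zeta$, inequality (14) gives
$$\mathbb E\big[\tau_i\mathbf 1\{v_i\le z_i\}\mid v_{-i}\big]\le\int_{[0,z_i]}p\bar F(p)\,d\zeta(p)\le\frac{6R^*}n+\frac{6R^*}k\mathbb E[a_i\mid v_{-i}]+\frac2n\int_0^{z_i}\kappa.$$
Take expectations and sum over $i$, using $\sum_ia_i\le k$ and $\Pr(z_i>s)\le\kappa(s)$. The result is at most $12R^*+2\int\kappa^2\le24R^*$. Lemma 2(d) completes the upper bound.

**Lower bound.** Let $n=k$ and $\ell=\ln n$. Use Mechanism 2 with the menu consisting of the unit vectors and $(\frac12,\dots,\frac12)$. Its revenue is $\mathbb E\rho$, and $\rho=\sum_i\tau_i\ge0$ by (12). When $x_1>L$, only the highest user $i$ is confirmed, and
$$\rho\ge\tau_i=W_K(0,v_{-i})\ge L/2.$$

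Let a valuation equal $2n\ell$ with probability $\pi=1/(n\sqrt\ell)$. Otherwise let it equal $\min\{n,1/V\}$, with $V$ uniform on $(0,1)$. The latter variable has mean $1+\ell$ and second moment at most $2n$.

With probability $(1-o(1))/\sqrt\ell$, exactly one user has the high valuation. Given this event, Chebyshev's inequality shows that $n\ell/2<L<2n\ell$ with probability $1-o(1)$. Hence
$$\mathbb E\rho\ge(1-o(1))\,n\sqrt\ell/4.$$

The valuation at upper quantile $q$ is at most $2n\ell\,\mathbf 1\{q\le\pi\}+2/q$. For $1\le j<n$, the reciprocal of the $(j+1)$-th smallest of $n$ uniform variables has mean $n/j$. Therefore
$$R_j\le2n\ell\cdot j\,\frac{(n\pi)^{j+1}}{(j+1)!}+2n\le3n.$$
This gives the stated ratio.

Finally, this prior is a weak limit of continuous, strictly increasing distributions on $[0,2n\ell]$. The function $\rho$ and the order statistics are bounded and continuous there, so the ratio is approached by priors as in Section 3.1. ∎

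### A.8 Proof of Proposition 3

Following the auxiliary mechanism method of Chen et al., we modify a dominant-strategy auction. Let $\theta(s)=1/2$ for $s\in[1/4,1/2]$, and $\theta(s)=s$ otherwise. The auxiliary auction has two branches, with ties broken by lot.

- With probability $32/33$, it runs the second-price auction.
- With probability $1/33$, it offers the higher bidder the price $\theta(\text{lower bid})$, and confirms her if her bid is at least that price.

Both branches are dominant-strategy truthful. The first earns $1/3$. The second earns $2\int_0^1\theta(s)(1-\theta(s))\,ds>1/3$.

Let $m_i^0$ be the auxiliary payments, $N=m_1^0+m_2^0$, and $\psi(s)=\mathbb EN(s,v_2)$. Keep the allocation and set
$$m_i=m_i^0-N+\psi(b_i),\qquad r=m_1+m_2.$$
Interim payments are unchanged and nothing is burnt. So the TFM is valid and earns more than $1/3$. The joint utility of the miner and user $i$ is her auxiliary utility plus $\psi(b_{-i})$, so the TFM is 1-SCP.

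It remains to check ex-post individual rationality. The construction is linear in the two branches. In the second-price branch, a truthful user's utility is $v_i-(v_i-v_i^2/2)=v_i^2/2$. In the other branch it is also $v_i^2/2$ when $v_i<1/4$, since the two auctions then coincide, and it is always at least $-1$. For $v_i\ge1/4$, her utility is therefore at least $\frac{32}{33}\cdot\frac1{32}-\frac1{33}=0$. ∎
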